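\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\lab}{\operatorname{lab}}
\allowdisplaybreaks

\title{\bf Optimal Average-Case Bounds for\\ Online Topological Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study how fast a topological order can be maintained when the
$N=\binom n2$ edges of a complete directed acyclic graph arrive in random order.
Ajwani and Friedrich proved expected runtimes of $O(n^2\log^2 n)$ for the algorithm
of Pearce and Kelly and of $O(n^2\log^3 n)$ for those of Alpern et al.\ and of
Katriel and Bodlaender. They left open the case of $m\ll n^2$ insertions.
We show that all three algorithms, the last two with Fibonacci heaps, handle the first
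$m$ insertions in expected time $O(n+m\log^6(2N/m))$. For the whole sequence this is
the tight bound $\Theta(n^2)$. We also give a deterministic algorithm with the optimal
expected runtime $O(n+m)$ for every $m$.
\end{abstract}

\section{Introduction}

A dynamic graph algorithm keeps a solution up to date while its input changes.
One of the basic problems of this kind on directed graphs is \emph{online topological
ordering}. The edges of a directed acyclic graph (DAG) on $n$ nodes are revealed one by
one, and after each of them we must hold a linear order of the nodes in which all edges
point forward. The problem arises in circuit evaluation, compilation and pointer
analysis, and it is the usual route to online cycle detection (see~\cite{HKMST}).

For $m$ insertions, Marchetti-Spaccamela et al.~\cite{MNR} obtained a runtime of
$O(mn)$. Alpern et al.\ (AHRSZ)~\cite{AHRSZ} introduced a balanced two-way search.
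Katriel and Bodlaender (KB)~\cite{KB} bounded a variant of it by
$O(\min\{m^{3/2}\log n,\,m^{3/2}+n^2\log n\})$, and Pearce and Kelly (PK)~\cite{PK}
proposed a simpler search that does well in experiments. Later worst-case bounds include
$O(n^{2.75})$~\cite{AFM}, $O(m^{3/2})$~\cite{HKMST} and $O(n^2\log n)$~\cite{BFGT}, and
with randomization $\tilde O(m\sqrt n)$~\cite{BC} and $\tilde O(m^{4/3})$~\cite{BK}.
Chen et al.~\cite{CKLMP} detect cycles in time $m^{1+o(1)}$, but do not maintain an order.

Ajwani and Friedrich~\cite{AF} began the average-case analysis. Their input is a
\emph{random edge insertion sequence} (REIS), a uniformly random permutation of the
$N=\binom n2$ edges of a complete DAG. They proved expected runtimes of $O(n^2\log^2 n)$
for PK and $O(n^2\log^3 n)$ for AHRSZ and KB, and asked for an analysis of the first
$m\ll n^2$ insertions. The best bounds on REIS that we know of in the literature, for any
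algorithm, are the worst-case bounds above.

We prove the following results. The upper bounds hold for every initial order.
\begin{itemize}
\item PK inserts the first $m$ edges of a REIS in expected time
$O(n+m\log^6(2N/m))$. A complete REIS thus takes expected time $\Theta(n^2)$
(Section~\ref{sec:PK}).
\item The same holds for AHRSZ and KB with Fibonacci heaps (Section~\ref{sec:KB}).
If every scanned edge is charged a logarithmic cost, as in~\cite{AF}, the bound for a
complete REIS is $O(n^2\log n)$.
\item A new deterministic algorithm, limited search with restarts (LSR), takes expected
time $O(n+m)$ for every $m\le N$ (Section~\ref{sec:LSR}). So the average-case complexity
of the problem is $\Theta(n+m)$ at all densities.
\item For $m\ge n$, every algorithm is forced to change its order
$\Theta(n\log(2m/n))$ times in expectation (Section~\ref{sec:inval}). The upper bound
in~\cite{AF} was $O(\min\{m,n^{3/2}\sqrt{\log n}\})$.
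\end{itemize}

The analysis in~\cite{AF} charges the work to pairs of nodes that become comparable.
We instead measure how far the maintained order is from the final one.
Section~\ref{sec:algo} describes the algorithms, and Section~\ref{sec:model} collects
estimates that hold for all topological orders of a random DAG.
Sections~\ref{sec:PK}--\ref{sec:inval} prove the four results.

\section{Algorithms}\label{sec:algo}

For the analysis we number the nodes $1,\dots,n$ so that the complete DAG has the edges
$u\to v$ with $u<v$. The algorithms do not know these numbers. The symbol $<$ always
compares them, and $T(x)\in\{1,\dots,n\}$ is the position of $x$ in the maintained order.
We write $x\reach y$ if the current graph has a path, possibly of length zero, from $x$
to $y$. Let $\Delta$ be one plus its maximum degree. We use $\log$ for the binary logarithm.

A pair $u<v$ is \emph{inverted} if $T(v)<T(u)$. Such a pair is not yet an edge, and its
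insertion is called \emph{invalidating}. Other insertions need no search and take
constant time. For $0\le s\le n$ let
\[
 F_s(v)=\{y: v\reach y,\ T(y)\le s\},\qquad B_s(u)=\{x: x\reach u,\ T(x)>s\}.
\]
For $u<v$ put $R_F=F_{T(u)}(v)$, $R_B=B_{T(v)}(u)$ and $\delta=R_F\cup R_B$. We write
$R_F(u,v)$ and so on to show the pair. These sets are empty unless the pair is inverted.
We now describe the insertion of an inverted pair $u\to v$.

\textbf{PK} finds $R_B$ and $R_F$ by depth-first search and reassigns the positions held
by $\delta$. The first $|R_B|$ of them go to $R_B$ and the others to $R_F$, and each set
keeps its internal order. This costs $O(|\delta|(\Delta+\log n))$.

\textbf{AHRSZ} and \textbf{KB} search forward from $v$ by increasing position and backward
from $u$ by decreasing position. They continue as long as the next forward node precedes
the next backward node, and then reposition the set $K\subseteq\delta$ of visited nodes.
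Let $W$ be $|K|$ plus the number of scanned edges. A scanned edge causes at most one
insertion into a priority queue, and there are $O(|K|)$ extractions. With Fibonacci heaps
and the ordered list of Dietz and Sleator~\cite{DS}, the cost is
\begin{equation}\label{eq:cost}
 O(W+|K|\log n).
\end{equation}
The two algorithms differ in how they balance the searches. Call a node set a \emph{cover}
if it contains $x$ or $y$ whenever $T(y)<T(x)$ and $x\reach y$ after the insertion.
Its \emph{volume} is its size plus the number of edges touching it. For AHRSZ, $W$ is
within a constant factor of the least volume of a cover~\cite{AHRSZ} (see
also~\cite[Section~2]{AF}). KB compares the total out-degree of the forward nodes with the
total in-degree of the backward nodes, each including the next node, and extends a side
whose total is smallest. Our proofs do not depend on where the nodes of $K$ are placed.

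\textbf{LSR} handles the insertion by \emph{limited search}, which goes back to
Shmueli~\cite{Sh} and Marchetti-Spaccamela et al.~\cite{MNR}. We use the form given
in~\cite[Section~2]{HKMST}: find $R_F$ by depth-first search and move it, in reverse
postorder, to just after $u$. With the list of~\cite{DS}, the cost is proportional to
$\sum_{y\in R_F}(1+\operatorname{outdeg}(y))$.

The new ingredient is a \emph{restart} after the $M$-th insertion, for
$M=4n,8n,16n,\dots$. With $k=400$, it does the following.
\begin{enumerate}
\item Compute offline a topological order $T_0$ of the first $M/4$ edges, using only these edges.
\item Call the edges number $M/2+1,\dots,M$ the \emph{sample}. Let $\kappa(x)$ be the
$k$-th largest value of $T_0(x')$ over the sample edges $x'\to x$, or $0$ if there are
fewer than $k$ such edges.
\item Compute $\lab(y)=\max\{\kappa(x):x\reach y\}$ in the current graph, and sort the
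current order stably by $\lab$.
\end{enumerate}
Labels do not decrease along edges, so the result is a topological order. With bucket sort
a restart takes time $O(M)$. LSR is correct on every insertion sequence.

\section{Random Graph Model}\label{sec:model}

Give each pair $u<v$ an independent arrival time, exponentially distributed with mean
one. The order of the arrivals is a REIS. The graph $G_t$ at time $t$ is the random DAG of
Barak and Erd\H{o}s~\cite{BE} with edge probability $p=1-q$, where $q=e^{-t}$.
For $t\le1$ we write
\[
 w=\lceil 1/t\rceil,\qquad \lambda=1+\ln(1/t),\qquad\text{so that } 1\le wt\le 2
 \text{ and } t/2\le p\le t.
\]
The model is invariant under \emph{reflection}, which reverses the numbering, the edges and
the order $T$.

Suppose that invalidating insertions have nonnegative costs. For each pair inverted at time
$t$, take the cost of inserting it next, and let the \emph{rate} $\rho(t)$ be the expected
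sum of these costs. Every absent edge arrives at rate one, so the expected cost incurred
during a time interval is the integral of $\rho$ over it.

\begin{thm}\label{thm:transfer}
For $m\le N/2$, the first $m$ insertions have expected cost at most
$2\int_0^{2m/N}\rho(t)\,dt$. Their expected cost is $O(m\log^6(2N/m))$ for all
$m\le N$ if
\begin{equation}\label{eq:goal}
 \rho(t)=O(n^2\lambda^6)\ \text{ for } t\le 1,\qquad
 \rho(t)=O(n^2e^{-t})\ \text{ for } t\ge1 .
\end{equation}
\end{thm}
\begin{proof}
The number of arrivals by time $-\ln(1-m/N)\le 2m/N$ is binomial with mean and median $m$,
and it is independent of the order of the arrivals. This gives the first claim. The second
follows by integration, over $(0,\infty)$ if $m>N/2$.
\end{proof}

For $u<y$ let $A(u,y)=|\{v>u:v\reach y\}|\le y-u$. A node $y$ lies in $R_F(u,v)$ exactly if
$v\reach y$ and $(u,y)$ is inverted. Hence
\begin{equation}\label{eq:triples}
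 \sum_{u<v}|R_F(u,v)|=\sum_{(u,y)\text{ inverted}}A(u,y).
\end{equation}
Let $S_\ell$ be the sum of $y-x$ over all pairs with $y-x>\ell$ that are not joined by a path
in $G_t$. Considering only paths of length at most two, and then using \eqref{eq:triples}
and its reflection, we get for every topological order
\begin{equation}\label{eq:crude}
 \E S_\ell\le nq\sum_{j>\ell}j(1-p^2)^{j-1},\qquad
 \E S_0\le \frac{nq}{p^4},\qquad \sum_{u<v}|\delta(u,v)|\le 2S_0 .
\end{equation}

These bounds already settle early and late times. The searches of all four algorithms cost
$O(|\delta|(\Delta+\log n))$, so \eqref{eq:crude} gives
\begin{equation}\label{eq:late}
 \rho(t)=O(n^2e^{-t})\qquad\text{for } t\ge 1/50 .
\end{equation}
By Chernoff's bound, $\Delta=O(nt+\log n)$ with probability $1-n^{-4}$. The exceptional
event contributes $O(1)$ to $\rho(t)$, and we ignore it from now on. For $t\le1/n$, the
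expected number of paths starting or ending at a given node is $O((1+t)^n)=O(1)$, so
$\rho(t)=O(n^2\log n)=O(n^2\lambda)$. It therefore suffices to verify \eqref{eq:goal} for
$1/n\le t\le 1$. In this range $\ln n\le nt+\lambda$, and so
\begin{equation}\label{eq:deg}
 \Delta+\log n=O(nt\lambda).
\end{equation}

We measure the displacement of an order $T$ by
\[
 h(i,j)=|\{x\le i:T(x)>j\}|,\qquad g(i,j)=|\{y>i:T(y)\le j\}|=h(i,j)+j-i .
\]
Let $H(i,j)$ be the maximum of $h(i,j)$ over \emph{all} topological orders of $G_t$.

\begin{thm}\label{thm:static}
Let $t>0$, $1\le i\le j\le n$, $L=t(j-i)$ and $H=H(i,j)$. For every integer $h$ with
$th\ge300e^{-L/8}$,
\begin{equation}\label{eq:tail}
 \Pr[H\ge h]\le\exp\bigl(-h(1+L/8+th/4)\bigr).
\end{equation}
Moreover, $\E\bigl[(tH)^r\,\one\{H\ge k\}\bigr]=O(e^{-\min\{k,r\}L/8})$ for all fixed
integers $k,r\ge1$.
\end{thm}
\begin{proof}
Suppose that $T$ shows $H\ge h$, and let $X$ consist of the $h$ largest nodes $x\le i$ with
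$T(x)>j$. Then
\begin{itemize}
\item[(a)] no edge leads from $X$ to $\{1,\dots,i\}\setminus X$, and
\item[(b)] at least $j-i+h$ nodes $y>i$ cannot be reached from $X$ within
$X\cup\{i+1,\dots,n\}$.
\end{itemize}
For (b), take the nodes counted by $g(i,j)$. For a fixed $X$ these two events concern
different pairs and are independent.

Let $d_a$ be the number of non-members between the $a$-th element of $X$ and the next one
(or $i+1$, if $a=h$). Then (a) has probability $q^{\sum_a ad_a}$. The sum of these
probabilities over all $X$ is at most
\[
 Z:=\prod_{a=1}^h\frac1{1-q^a}\le\prod_{a=1}^h\Bigl(1+\frac1{at}\Bigr)
 \le\Bigl(e\Bigl(1+\frac1{th}\Bigr)\Bigr)^h .
\]
For (b), scan the nodes $i+1,i+2,\dots$. If $a$ nodes have been reached so far, counting
$X$, the next one is missed with probability $q^a$. So the number of missed nodes is
dominated by $\sum_{a\ge h}Y_a$, where the $Y_a$ are independent and
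$\Pr[Y_a\ge y]=q^{ay}$. Since $1-q^a\le1-q^{a+1/2}$ and $1-q^{a-1/2}\ge(1-q^a)/2$,
\[
 \E\, q^{-(h-1/2)\sum_{a\ge h}Y_a}=\prod_{a\ge h}\frac{1-q^a}{1-q^{a-h+1/2}}
 \le\prod_{a=1}^h\frac1{1-q^{a-1/2}}\le 2^hZ .
\]
By Markov's inequality, (b) has probability at most $2^hZq^{h(j-i+h)/2}$. Therefore
\[
 \Pr[H\ge h]\le\Bigl(2e^2\Bigl(1+\frac1{th}\Bigr)^2e^{-(L+th)/2}\Bigr)^h .
\]
Put $\sigma=L/8+th/4$. If $th\ge300e^{-L/8}$, then $1+1/(th)\le2e^{L/8}$, so the base of
this power is at most $8e^2e^{-2\sigma}$. Also $\sigma\ge L/8+75e^{-L/8}\ge1+\ln75$.
Hence the base is at most $e^{-1-\sigma}$, which is \eqref{eq:tail}.

In the moment bound, the values with $tH<300e^{-L/8}$ contribute $O(e^{-rL/8})$. The others
contribute at most $\sum_{h\ge k}(th)^re^{-th/4}e^{-h}e^{-kL/8}=O(e^{-kL/8})$.
\end{proof}

In particular $\E H=O(1/t)$ and $\E H^2=O(1/t^2)$. By reflection, the same bounds hold for
the maximum of $g(i,j)$ when $j\le i$.

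\section{Analysis of PK}\label{sec:PK}

In $G_t$, a node has up to about $e^{\ell t}$ ancestors among the $\ell$ nodes before it.
In view of \eqref{eq:triples}, we have to show that inversions at distance $\ell$ become
rare at the matching rate $e^{-\ell t}$. The exponent in Theorem~\ref{thm:static} is too
small for this, so we use the way in which PK moves nodes.

\begin{thm}\label{thm:PK}
PK inserts the first $m$ edges of a REIS in expected time $O(n+m\log^6(2N/m))$. Its expected
runtime on a complete REIS is $\Theta(n^2)$.
\end{thm}

Theorem~\ref{thm:delta} below and \eqref{eq:deg} give $\rho(t)=O(n^2\lambda^6)$ for
$1/n\le t\le1$, so this follows from Theorem~\ref{thm:transfer}. The first step is to show
that PK makes at least as much progress as an exchange of $u$ and $v$ would. Counting the
misplaced elements at a cut is familiar from sorting by random exchanges;
see Olesker-Taylor~\cite[Section~4]{OT}.

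\begin{thm}\label{thm:mono}
When PK inserts $u\to v$, no value $h(i,j)$ or $g(i,j)$ increases. Both decrease by at least
one if $u\le i<v$ and $T(v)\le j<T(u)$.
\end{thm}
\begin{proof}
The difference $g(i,j)-h(i,j)$ is constant. The nodes of $R_B$ are at most $u$ and do not move
right. Those of $R_F$ are at least $v$ and do not move left. So $h(i,j)$ cannot increase if
$i<v$, and $g(i,j)$ cannot increase if $i\ge v$.

Under the additional condition, the nodes $x\le i$ in $\delta$ are exactly those of $R_B$.
Let $\delta$ hold $a$ of the first $j$ positions. Before the insertion, $v$ holds one of
these and $u$ does not, so $R_B$ holds at most $\min\{a,|R_B|\}-1$ of them. Afterwards it
holds $\min\{a,|R_B|\}$.
\end{proof}

\begin{thm}\label{thm:decay}
Let $1\le i\le j\le j'\le i'<n$ and $\ell=i'-i\ge1/t$. The order of PK at time $t$ satisfies
\[
 \E[h(i,i')+g(i',i)]=O(\ell e^{-\ell t}),\qquad
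 \E[h(i,j)\,g(i',j')]=O\bigl(\ell^2e^{-(\ell-(j'-j))t}\bigr).
\]
\end{thm}
\begin{proof}
Write $h=h(i,j)$ and $g=g(i',j')$. Theorem~\ref{thm:mono} provides $h(h+j-i)$ absent edges
that decrease $h$ and $g(g+i'-j')$ absent edges that decrease $g$. At most $hg$ edges are of
both kinds. An edge of the first kind decreases the product $hg$ by at least $g$, one of the
second kind by at least $h$, and one of both kinds by at least $h+g-1$. So the drift of $hg$
is at most
\[
 -hg\,(h+j-i+g+i'-j'-1)\le-(\ell-(j'-j))\,hg .
\]
At time $1/\ell$ we have $\E[hg]=O(\ell^2)$, by Theorem~\ref{thm:static} and the
Cauchy--Schwarz inequality. Integrating from $1/\ell$ to $t$ gives the second bound. In the
same way, $h(i,i')$ and $g(i',i)$ have drift at most $-\ell$ times their value, and they have
mean $O(\ell)$ at time $1/\ell$.
\end{proof}

\begin{thm}\label{thm:delta}
For $1/n\le t\le1$, the order of PK satisfies
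$\E\sum_{u<v}|\delta(u,v)|=O(n\lambda^5/t)$.
\end{thm}
\begin{proof}
PK is invariant under reflection, so it suffices to bound \eqref{eq:triples}. Expose the
ancestors of $y$ in decreasing order. When $a$ have been found, the next node is an ancestor
with probability $1-e^{-at}$. This is the probability that a unit-rate Yule process of size
$a$ has a birth within time $t$. So $A(u,y)$ is dominated by the size of that process at time
$(y-u)t$, which is geometric with mean $e^{(y-u)t}$.

Split $\{1,\dots,n\}$ into $O(nt)$ consecutive blocks of length $w$, the last possibly
shorter. The pairs within one block or two adjacent blocks contribute $O(w^2)$ per block in
expectation. Now let the block of $u$ end at $i$ and that of $y$ start at $i'+1$, where
$\ell=i'-i=rw$ and $r\ge1$. An inverted pair $(u,y)$ has $T(u)>i'$, or $T(y)\le i$, or
$T(u)>j$ and $T(y)\le j+w$ for some $j\in\{i,i+w,\dots,i'-w\}$. By Theorem~\ref{thm:decay},
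the number $I$ of inverted pairs between the two blocks satisfies
\[
 \E I\le w\,\E[h(i,i')+g(i',i)]+\sum_j\E[h(i,j)\,g(i',j+w)]=O(w^2r^3e^{-\ell t}).
\]
Note that $r\le\ell t\le2r$ and $(y-u)t\le\ell t+4$. For $\theta=3re^{\ell t+4}$, the
geometric tail gives $\E(A(u,y)-\theta)^+=O(e^{\ell t-3r})=O(1)$. So the two blocks
contribute at most $\theta\,\E I+O(w^2)=O(w^2r^4)$. Since $A(u,y)\le(r+2)w$, they also
contribute at most $O(w^3r^4e^{-r})$. The total is
\[
 O\Bigl(nt\,w^2\sum_{r\ge1}r^4\min\{1,we^{-r}\}\Bigr)=O(n\lambda^5/t).\qedhere
\]
\end{proof}

\section{Analysis of AHRSZ and KB}\label{sec:KB}

A balanced search is expensive only if both of its sides are large. We show that few pairs
have this property, whichever topological order is maintained.

\begin{thm}\label{thm:KB}
With the cost \eqref{eq:cost}, AHRSZ and KB insert the first $m$ edges of a REIS in expected
time $O(n+m\log^6(2N/m))$. Their expected runtime on a complete REIS is $\Theta(n^2)$.
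\end{thm}

For $u<v$ let $\mu(u,v)=\max_s\min\{|B_s(u)|,|F_s(v)|\}$. This is positive exactly for the
inverted pairs.

\begin{thm}\label{thm:balance}
For both algorithms, an invalidating insertion has $W=O(\Delta\,\mu(u,v))$.
\end{thm}
\begin{proof}
Let $s$ be largest with $|F_s(v)|\le\mu$. If $s=n$, then $B_s(u)$ is empty. Otherwise
$|F_{s+1}(v)|>\mu$, so $|B_{s+1}(u)|\le\mu$ and $|B_s(u)|\le\mu+1$. Thus
$C=B_s(u)\cup F_s(v)$ has at most $3\mu$ nodes. Whenever $x\reach u$, $v\reach y$ and
$T(y)<T(x)$, we have $x\in B_s(u)$ or $y\in F_s(v)$. So $C$ is a cover, which settles AHRSZ.

For KB, apply the same observation to the next backward node $x$ and the next forward node
$y$. All backward nodes up to $x$ lie in $C$, or all forward nodes up to $y$ do. So the
smaller of the two totals is at most $\Delta|C|$ in every step, and neither side scans more
edges than that. Every visited node other than $u$ and $v$ is found through a scanned edge.
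\end{proof}

The next proof represents large sets of ancestors and descendants by random nodes. Bernstein
and Chechik~\cite{BC} use such a sample in their algorithm. Here it occurs only in the analysis.

\begin{thm}\label{thm:sample}
For $n\ge2$ and $t\le1$ we have $\E\max_T\sum_{u<v}\mu(u,v)=O(n\log^4n/t)$, where $T$ ranges
over the topological orders of $G_t$.
\end{thm}
\begin{proof}
Let $X,Y$ be nonempty node sets and $r=|X|+|Y|$. Let $a_z$ count the nodes $u\le z$ reachable
from $X$, and let $b_z$ count the nodes $v>z$ that reach $Y$. These two sets of nodes do not
depend on the pairs $u\le z<v$. If no path leads from $X$ to $Y$, then all $a_zb_z$ edges
between the two sets are absent. This happens together with $a_zb_z>6r\ln(n)/t$ with
probability at most $n^{-6r}$. For each $r\ge2$ there are at most $n^{3r}$ triples $(X,Y,z)$.
So with probability at least $1-2n^{-6}$,
\[
 a_zb_z\le 6r\ln(n)/t\quad\text{for all $z$ and all $X,Y$ with no path from $X$ to $Y$.}
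\]
We may assume this, because $\sum\mu\le n^3$ always holds.

Say that a pair $u<v$ \emph{links} $X$ to $Y$ if $u$ is reachable from $X$ and $v$ reaches $Y$.
As $v$ runs through the nodes that reach $Y$, the values $b_{v-1}$ are distinct positive
integers. If there is no path from $X$ to $Y$, the number of linking pairs is therefore
\begin{equation}\label{eq:link}
 \sum_{v\text{ reaches }Y}a_{v-1}\le\frac{6r\ln n}{t}\sum_{b=1}^n\frac1b=O(r\log^2n/t).
\end{equation}

Fix $T$ and $j\ge1$, and let $N_j$ count the pairs with $\mu\ge j$. Mark each node
independently with probability $1/j$. Bisect the positions $1,\dots,n$ recursively. For each
interval that is split, let $Y$ be the marked nodes in its left half and $X$ those in its
right half. No path leads from $X$ to $Y$. The sizes of all these sets sum to $O(n\log n/j)$
in expectation.

If $\mu(u,v)\ge j$, then for some $s$ the disjoint sets $B_s(u)$ and $F_s(v)$ both have at
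least $j$ nodes. With probability at least $(1-1/e)^2$, they contain marked nodes $x$ and $y$,
respectively. Since $T(y)<T(x)$, the pair $(u,v)$ then links the sets of the bisection that
separates $y$ from $x$. By \eqref{eq:link}, $N_j=O(n\log^3n/(jt))$. Now sum over $j\le n$.
\end{proof}

Applying this bound to short intervals replaces $\log n$ by $\lambda$.

\begin{thm}\label{thm:local}
For $t\le1$ we have $\E\max_T\sum_{u<v}\mu(u,v)=O(n\lambda^4/t)$.
\end{thm}
\begin{proof}
Split $\{1,\dots,n\}$ into blocks of length $\ell=\lceil t^{-3}\rceil$. The \emph{window} of a
block is its union with the adjacent blocks. A path between two nodes of a window stays inside
it. Let $\mu'(u,v)$ be the value of $\mu$ in the graph and order induced on the window of
$u$'s block, or zero if $v$ lies outside. The windows have total size at most $3n$, so
Theorem~\ref{thm:sample} gives $\E\max_T\sum\mu'=O(n\lambda^4/t)$.

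Call $y\in R_F$ \emph{far} if $y-u>\ell$, and $x\in R_B$ far if $v-x>\ell$. All other nodes of
$\delta(u,v)$ lie in the window. If $B_s(u)$ and $F_s(v)$ are both nonempty, they are contained
in $R_B$ and $R_F$. Hence $\mu(u,v)$ exceeds $\mu'(u,v)$ by at most the number of far nodes.
Counting as in \eqref{eq:triples}, these numbers sum to at most $2S_\ell$. By \eqref{eq:crude},
$\E S_\ell\le n\sum_{j>\ell}je^{-(j-1)t^2/4}=O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KB}]
Let $1/n\le t\le1$. By \eqref{eq:deg} and Theorems~\ref{thm:balance} and~\ref{thm:local}, the
term $W$ contributes $O(n^2\lambda^5)$ to $\rho(t)$. If $t\le n^{-1/5}$, then
$|K|\log n=O(\lambda W)$. If $t>n^{-1/5}$, then $K\subseteq\delta$ and \eqref{eq:crude} show
that $|K|\log n$ contributes $O(nt^{-4}\log n)=O(n^2)$. This proves \eqref{eq:goal}.
\end{proof}

\section{Analysis of LSR}\label{sec:LSR}

A forward search is expensive when $u$ stands much too late in the order. Restarts make this
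unlikely. For $\kappa(x)$ to be much larger than $x$, there must be $k$ sample edges into $x$
from nodes that are much too late in $T_0$, and $T_0$ was fixed before the sample arrived.
This multiplies the exponent in Theorem~\ref{thm:static} by a factor of order $k$, which is
enough to outweigh the growth in the number of paths.

\begin{thm}\label{thm:LSR}
For every $m\le N$, LSR inserts the first $m$ edges of a REIS in expected time $O(n+m)$.
\end{thm}

\emph{Phase} $M$ consists of the insertions $M+1,\dots,2M$. The main step is the following bound.

\begin{thm}\label{thm:phase}
For $4n\le M\le N/25$, the searches in phase $M$ have expected cost $O(M)$.
\end{thm}
\begin{proof}
For the analysis, keep $\kappa$ fixed during the phase and define $\lab$ with respect to the
growing graph. The order then stays sorted by label. Indeed, a non-invalidating edge changes no
label. An invalidating edge $u\to v$ gives the nodes of $R_F$ the label of $u$ and changes no
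others, and these nodes are placed just after $u$. Consequently,
\begin{equation}\label{eq:label}
 y\in R_F(u,v)\ \text{ and }\ z\reach y\quad\Longrightarrow\quad\kappa(z)\le\lab(u).
\end{equation}
We proceed in four steps.

\medskip\noindent\emph{Step 1: fixed times.}
Let $t=M/(8N)$, so that $1/n\le t\le1/200$, and let $m_a$ be the number of edges of $G_{at}$.
By Chernoff's bound, with probability $1-e^{-\Omega(n)}$,
\begin{equation}\label{eq:good}
 m_1\le M/4\le m_3\le M/2\le m_5,\qquad m_7\le M,\qquad m_{20}\ge2M .
\end{equation}
In this case the sample contains all edges that arrive in $(5t,7t]$, it contains only edges that
arrive in $(3t,20t]$, and all graphs of the phase are subgraphs of $G_{20t}$. Let $\mathcal F$ be
the history up to time $3t$. If $m_1\le M/4\le m_3$ fails, replace $T_0$ by the identity in the
definitions below. Then $T_0$ is always determined by $\mathcal F$ and is a topological order of
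$G_t$. The quantities $H(\cdot,\cdot)$ refer to $G_t$.

\medskip\noindent\emph{Step 2: witnesses.}
Let $c$ be one of the $O(nt)$ multiples of $w$ in $[-w,n)$, and put $c'=c+w$. A node $x$ is
\emph{high} if at least $k$ edges $x'\to x$ with $T_0(x')>c$ arrive in $(3t,20t]$. A node $z$ is
\emph{low} if fewer than $k$ edges $z'\to z$ with $T_0(z')>c'$ arrive in $(5t,7t]$.
A \emph{$c$-witness} consists of
\begin{itemize}
\item nodes $u<v\le y$ and a path $Q$ from $v$ to $y$ in $G_{20t}$ whose nodes are all low, and
\item only if $u\le c$, a path $P$ in $G_{20t}$ from a high node $x$ to $u$.
\end{itemize}
Its weight is one plus the out-degree of $y$ in $G_{20t}$. Let $\Gamma_c$ be the total weight of
the $c$-witnesses.

Assume \eqref{eq:good} and consider any moment of the phase. By \eqref{eq:label}, every triple
with $y\in R_F(u,v)$ extends to a $c$-witness for the $c$ with $c<\lab(u)\le c'$. So the search
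costs of all inverted pairs sum to $O(\sum_c\Gamma_c)$. If \eqref{eq:good} fails, they sum to
$O(n^4)$. We will show that
\begin{equation}\label{eq:Gamma}
 \E\Gamma_c=O(nt\,w^2).
\end{equation}
Before each insertion of the phase, the sum of the costs then has expectation $O(n^2)$. The next
edge is uniform among at least $N/2$ absent edges, so its expected cost is $O(1)$, as required.

\medskip\noindent\emph{Step 3: one candidate.}
Fix $c$ and a candidate for a witness, that is, its nodes and its paths in the complete DAG.
Let the paths have $f$ edges in total. Let $J$ be the weight if all these edges are in $G_{20t}$,
and $J=0$ otherwise. We first condition on $\mathcal F$.

If the candidate includes $P$, at most $H(x,c)$ nodes $x'<x$ have $T_0(x')>c$. So $x$ is high with
probability at most $17^k\xi$, where
\[
 \xi=(tH(x,c))^k\,\one\{H(x,c)\ge k\}.
\]
Put $\gamma=e^{-25t(c-x)}$. Theorem~\ref{thm:static} with $k=400$ and $r=2k$ gives the
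unconditional bound $\E\xi^2=O(\gamma^2)$. If there is no $P$, put $\xi=\gamma=1$.

Let $\Lambda=H(c',c')$ if $1\le c'\le n$, and $\Lambda=0$ otherwise. At most $\Lambda$ nodes
$z'>c'$ have $T_0(z')\le c'$. For a node $z>c'$ of $Q$, let $o_z$ count the edges $z'\to z$ of
$G_{3t}$ that have $z'>c'$ and are not on $Q$. Then at least $z-c'-2-\Lambda-o_z$ pairs $z'\to z$
are not on $Q$, have $T_0(z')>c'$, and are absent at time $3t$. Each arrives in $(5t,7t]$ with
probability $e^{-2t}-e^{-4t}\ge1.9t$. If $z$ is low, the number $Y_z$ of such arrivals is less than
$k$. From $\one\{Y_z<k\}\le e^{k-Y_z}$ and $1.9(1-1/e)\ge1$ we get
\[
 \Pr[Y_z<k\mid\mathcal F]\le\beta_z(\Lambda):=
 \min\bigl\{1,\exp\bigl(k-t(z-c'-2-\Lambda-o_z)\bigr)\bigr\}.
\]
For $z\le c'$ put $\beta_z=1$. Given $\mathcal F$, the variables $J$ and $Y_z$ and the event that
$x$ is high depend on disjoint sets of pairs. We now average over $\mathcal F$ and split according
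to $aw\le\Lambda<(a+1)w$. The candidate contributes to $\E\Gamma_c$ at most
\[
 17^k\sum_{a\ge0}\E\Bigl[\Bigl(\xi\,\one\{\Lambda\ge aw\}\Bigr)
 \Bigl(J\prod_{z\in Q}\beta_z\bigl((a+1)w\bigr)\Bigr)\Bigr].
\]
The first factor is nondecreasing in all arrival times, since removing edges from $G_t$ only adds
topological orders. The second factor is nonincreasing. By Harris's inequality~\cite{Ha}, two such
functions of independent variables have nonpositive covariance, so we may bound their expectations
separately.

By \eqref{eq:tail}, $\Pr[\Lambda\ge aw]=O(e^{-a^2/4})$. By the Cauchy--Schwarz inequality, the first
factor has mean $O(\gamma e^{-a^2/8})$. In the second factor, $J$ and the $o_z$ are independent, and
\[
 \E J\le(20t)^f(1+20nt),\qquad
 \E e^{to_z}\le e^{3t(e^t-1)(z-c')}\le e^{t(z-c')/2}.
\]
Hence $\E\beta_z((a+1)w)\le\varphi(z):=\min\{1,e^{-t(z-b)/2}\}$, where
$b=c'+4+2(a+1)w+2k/t$. Note that $t(b-c)=O(a+1)$. Altogether, the term with index $a$ is
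\begin{equation}\label{eq:cand}
 O\bigl(nt\,e^{-a^2/8}\bigr)\cdot\gamma\,(20t)^f\prod_{z\in Q}\varphi(z).
\end{equation}

\medskip\noindent\emph{Step 4: summing over the candidates.}
Fix $a$ and $v$. We sum the expression $\gamma(20t)^f\prod\varphi(z)$, which splits into a part for
$Q$ and a part for $u$ and $P$. A path is determined by its node set, so the choices of $Q$ give at most
\[
 \varphi(v)\prod_{z>v}\bigl(1+20t\varphi(z)\bigr)=O\bigl(\varphi(v)\,e^{20t(b-v)^+}\bigr).
\]
If $v\le c$, the choices of $u$ and $P$ give at most
\[
 \sum_{x<v}e^{-25t(c-x)}(1+20t)^{v-x}=O\bigl(we^{-25t(c-v)}\bigr).
\]
If $v>c$, they give $O(w)$ for $u\le c$ in the same way, and at most $v-c$ for $u>c$. The sum over
all $v$ is therefore of order at most
\[
 \sum_{v\le c}we^{-5t(c-v)}e^{20t(b-c)}+\sum_{v>c}(w+v-c)\,\varphi(v)\,e^{20t(b-v)^+}
 \le w^2e^{O(a+1)} .
\]
Since $\sum_ae^{O(a+1)-a^2/8}$ converges, \eqref{eq:cand} yields \eqref{eq:Gamma}.
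\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LSR}]
We may assume that $n$ is large. Counting the paths that start at $v$ shows that
$\rho(t)=O(N(1+t)^n(1+nt))$. By Theorem~\ref{thm:transfer}, the first $4n$ insertions thus cost
$O(n)$ in expectation. The restarts and the phases covered by Theorem~\ref{thm:phase} cost $O(M)$
each, which sums to $O(m)$. The remaining phases occur only if $m>N/25$. With probability
$1-e^{-\Omega(N)}$ they begin after time $1/50$, so by \eqref{eq:late} their expected cost is
$O(n^2)=O(m)$.
\end{proof}

\section{Counting the invalidating edges}\label{sec:inval}

An algorithm that knew the final order would never have to change its own. For the lower bound we
therefore let the algorithm see the nodes under uniformly random names.

\begin{thm}\label{thm:inval}
For every algorithm and $n\le m\le N$, the expected number of invalidating edges among the first $m$
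edges of a REIS is $O(n\log(2m/n))$. With random names it is $\Theta(n\log(2m/n))$.
\end{thm}
\begin{proof}
Give each invalidating insertion cost one, so that $\rho(t)$ is the expected number of inverted
pairs. Diaconis and Graham~\cite{DG} showed that a permutation $T$ has at most
$\sum_x|T(x)-x|=2\sum_sh(s,s)$ inversions. By Theorem~\ref{thm:static},
$\rho(t)=O(\min\{n^2,n/t\})$. For $t\ge1$ we also have $\rho(t)\le\E S_0=O(ne^{-t})$. Integration as
in Theorem~\ref{thm:transfer} gives the upper bound.

For the lower bound, fix $u<v$ and let $\ell=v-u$. Exchanging these two nodes in the final order
reverses exactly $2\ell-1$ edges: $u\to v$ itself and the edges that join $u$ or $v$ to a node between
them. Consider the event that $u\to v$ is the first of these to arrive and is among the first $m$
edges. It has probability at least $(1-(1-m/N)^{2\ell-1})/(2\ell-1)$.

Performing the exchange, while keeping the sequence of unordered pairs of names, is a
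measure-preserving involution of this event. It reverses the edge in question and leaves the earlier
input unchanged. So, given the event, this edge is invalidating with probability $1/2$. Summing over
all pairs with $N/m\le\ell\le3n/4$ gives $\Omega(n\sum_\ell1/\ell)=\Omega(n\log(2m/n))$.
\end{proof}

The proof bounds the expected number of inversions by $O(n/t)$, which corresponds to $n^3/m$ after
$m$ edges. This is also the minimax rate for ranking from noisy comparisons~\cite{MWR}. Here it holds
for all consistent orders at once.

The experiments in~\cite{AF} suggested that $\sum W\log W$ lies between $n^2\log n$ and $n^2\log^2n$
for AHRSZ on a complete REIS. With random names, its expectation is $\Theta(n^2\log n)$. The upper
bound follows from Theorem~\ref{thm:KB}. For the lower bound, the involution with $\ell=1$ shows that
the second half of the sequence contains $\Omega(n)$ invalidating edges in expectation. By then all
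degrees are at least $n/4$ with probability $1-e^{-\Omega(n)}$, and every cover contains an endpoint
of the new edge.

\section{Discussion}

On random edge insertion sequences, online topological ordering has expected complexity
$\Theta(n+m)$ for every $m$. PK, and AHRSZ and KB with Fibonacci heaps, attain this bound when
$m=\Omega(n^2)$, and they are within a factor $O(\log^6(2N/m))$ of it in general. We have not
determined whether these three algorithms are themselves linear when $m=o(n^2)$, and we do not claim
that the exponent six is tight. The constant in our analysis of LSR is very large, so that result is
asymptotic only. It would be interesting to prove the linear bound for an algorithm without restarts.

\end{document}
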